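\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\din}{d^{in}}
\newcommand{\dout}{d^{out}}
\newcommand{\deltain}{\delta^{in}}
\newcommand{\Gin}{\Gamma^{in}}
\newcommand{\Gout}{\Gamma^{out}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dnp}{\cD(n,p)}
\DeclareMathOperator{\Bin}{Bin}

\title{Packing independent arborescences\\ throughout the random digraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $D$, let $\lambda(D)$ be the largest integer $k$ with $\sum_v\max\{k-\din(v),0\}\le k$. Hoppen, Parente and Sato proved that, for each $p=p(n)$, the maximum number of arc-disjoint arborescences in $\Dnp$ is a.a.s.\ $\lambda(\Dnp)$. We show that a.a.s.\ this equality holds at every step of the random digraph process. Moreover, the arborescences can be chosen independent, so that their paths to any vertex are internally disjoint, and with depth of optimal order. We also determine, at every step, exactly which sequences of roots are possible. In particular, the vertex version of Edmonds' branching theorem, which is false in general, a.a.s.\ holds throughout the process.
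\end{abstract}

\section{Introduction and main results}

Packing theorems in combinatorial optimization typically say that a visible family of obstructions is the only one. A basic example concerns \emph{arborescences}, that is, spanning trees of a digraph whose arcs are directed away from a root. Edmonds~\cite{Ed} characterized by a cut condition the digraphs that have $k$ arc-disjoint arborescences with given roots, and Frank~\cite{Fr} did the same when the roots are free.

In a random structure one expects far fewer obstructions to matter. Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} showed that the number of edge-disjoint spanning trees in a random graph is determined by its minimum degree and its number of edges, and they obtained this for the random graph process as well. For a digraph $D$, let $\tau(D)$ be the maximum number of arc-disjoint arborescences. In a packing of $k$ arborescences, a vertex $v$ has to be a root at least $k-\din(v)$ times. Hence $\tau(D)\le\lambda(D)$, where $\lambda(D)$ is the largest integer $k\ge0$ such that
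\begin{equation}\label{eq:lambda}
\sum_{v}\max\{k-\din(v),0\}\le k.
\end{equation}
The left side is convex in $k$ and vanishes at $0$, so \eqref{eq:lambda} holds for all $0\le k\le\lambda(D)$. Let $\Dnp$ be the digraph on $[n]=\{1,\dots,n\}$ that contains each arc independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Hoppen--Parente--Sato~\cite{HPS}]\label{thm:HPS}
For every $p=p(n)\in[0,1]$, a.a.s.\ $\tau(\Dnp)=\lambda(\Dnp)$.
\end{theorem}

We strengthen this theorem by treating all densities at once, by asking for vertex-disjoint paths, and by prescribing the roots. In the \emph{random digraph process} the $n(n-1)$ possible arcs on $[n]$ arrive in uniformly random order, and $D_m$ consists of the first $m$ of them. Arborescences $T_1,\dots,T_k$ with roots $r_1,\dots,r_k$ are \emph{independent} if they are arc-disjoint and, for every vertex $v$ and all $i\ne j$, the path from $r_i$ to $v$ in $T_i$ and the path from $r_j$ to $v$ in $T_j$ share no vertex other than $v$ and, if $r_i=r_j$, their common root (see~\cite{FFKK}). The \emph{depth} of an arborescence is the length of its longest directed path.

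\begin{theorem}\label{thm:main}
There is a constant $C$ such that a.a.s.\ the following holds for all $0\le m\le n(n-1)$ simultaneously. The digraph $D_m$ contains $\lambda(D_m)$ independent arborescences, each of depth at most $C\log n/\log d$, where $d=m/(n-1)$. In particular, $\tau(D_m)=\lambda(D_m)$ for every $m$.
\end{theorem}

Since $\Dnp$ is distributed as $D_m$ for an independent binomial $m$, this contains Theorem~\ref{thm:HPS}, and the estimates for $\lambda(\Dnp)$ in~\cite{HPS} now apply to independent arborescences. The depth is optimal up to the value of $C$, because a.a.s.\ all out-degrees are $O(d)$ whenever $\lambda(D_m)\ge1$. We derive Theorem~\ref{thm:main} from a description of all possible sequences of roots.

\begin{theorem}\label{thm:roots}
There is a constant $C$ such that a.a.s.\ the following holds for every $m<n(n-1)$, every $k\ge1$ and every sequence of vertices $r_1,\dots,r_k$. Let $R=\{r_1,\dots,r_k\}$ and $\rho(v)=|\{i\colon r_i=v\}|$. Then $D_m$ contains independent arborescences with roots $r_1,\dots,r_k$ if and only if
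\begin{equation}\label{eq:adm}
k-\din(v)\ \le\ \rho(v)\ \le\ |\Gout(v)\setminus R|\qquad\text{for every vertex }v,
\end{equation}
where $\Gout(v)$ is the set of out-neighbours of $v$. In this case they can be chosen with depth at most $C\log n/\log d$.
\end{theorem}

Frank conjectured that a digraph has $k$ independent arborescences rooted at $r$ whenever every other vertex is reached from $r$ by $k$ internally disjoint paths. This vertex version of Edmonds' theorem was proved for $k=2$ by Whitty~\cite{Wh} and disproved in general by Huck~\cite{Hu}. Such paths imply \eqref{eq:adm}, so a.a.s.\ the conjecture holds for every $D_m$, and so does its extension to several roots. For a single root $r$, the maximum number of independent arborescences is $\min\{\dout(r),\min_{v\ne r}\din(v)\}$.

As for earlier work, Bal, Bennett, Cooper, Frieze and Pra{\l}at~\cite{BBCFP} found the hitting time for one arborescence. Independent spanning trees with a common root have been studied in the undirected random graph $G(n,p)$. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} found $(1-o(1))np$ of them when $np=\omega(\log n)$. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} found as many as the minimum degree when $C\log n/n\le p\le0.99$.

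The proof of Theorem~\ref{thm:HPS} checks Frank's cut condition. No such condition is available for independent arborescences, so we construct them. We take from~\cite{DFKPY,HLMPW} the idea of growing disjoint cores and attaching every vertex to them through a bipartite matching. In our setting the roots are chosen after the digraph is seen, so these matchings need not exist. We show that, apart from vertices that are far from each other, only boundedly many elements obstruct each matching, and we serve those elements by randomly reserved detours. When $n-k$ is bounded we argue separately, using the structure of the missing arcs.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:def} fixes the notation. Section~\ref{sec:prop} collects the properties of the process that we need. Section~\ref{sec:build} contains the construction, in the form of lemmas about arbitrary digraphs. Theorems~\ref{thm:main} and~\ref{thm:roots} are proved in Section~\ref{sec:main}.

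\section{Definitions and notation}\label{sec:def}

All digraphs have vertex set $V=[n]$ and no loops or repeated arcs. Paths are directed unless stated otherwise. Distances, cycles, forests and copies of $K_{2,3}$ refer to the underlying simple graph.

\begin{definition}[Density and missing arcs]
For a digraph $D$ with $m$ arcs, let $p=m/(n(n-1))$, $q=1-p$ and $d=np$. Let $M$ be the complement of $D$. We say that $x$ \emph{misses} $y$ if $(x,y)$ is an arc of $M$.
\end{definition}

\begin{definition}[Neighbourhoods]
The sets $\Gin(v)$ and $\Gout(v)$ of in- and out-neighbours of the vertices are the \emph{neighbourhoods} of $D$; we regard them as an indexed family of $2n$ sets. The minimum in-degree is $\deltain$. Two vertices are \emph{close} if they are distinct and at distance at most $10$ in $D$.
\end{definition}

\begin{definition}[Admissible roots]
A sequence $r_1,\dots,r_k$ is \emph{admissible} if it satisfies \eqref{eq:adm}. We use $R$ and $\rho$ as in Theorem~\ref{thm:roots}.
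\end{definition}

The left side of \eqref{eq:lambda} is at least $kn-m$, so $\deltain\le\lambda\le d$. Summing the first inequality in \eqref{eq:adm} over the vertices of in-degree below $k$ gives \eqref{eq:lambda}. So this inequality alone implies
\begin{equation}\label{eq:basic}
k\le\lambda\le d\qquad\text{and}\qquad n-k\ge nq.
\end{equation}

Throughout, $c=10^{-3}$. We choose positive constants
\[
\eps,\quad \gamma,\quad p_0,\quad 1/t,\quad 1/\sigma_0
\]
in this order, each sufficiently small in terms of the previous ones, with $t$ and $\sigma_0$ integers. We put $\theta=c/(4t)$ and assume that $n$ is large.

\section{Properties of the random digraph process}\label{sec:prop}

We pass from $\Dnp$ to the process in two ways. If $p=m/(n(n-1))$, then $m$ is the most likely number of arcs of $\Dnp$, so it has probability at least $n^{-2}$. Hence a property that fails in $\Dnp$ with probability $o(n^{-4})$, uniformly over a range of $p$, a.a.s.\ holds for all the corresponding $D_m$. We call such failure probabilities \emph{negligible}. For monotone properties we may instead give the arcs independent uniform labels in $[0,1]$, which couples the process with all the digraphs $\Dnp$.

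\subsection{Binomial random variables}

Let $\Phi(x)=1-x+x\log x$. This function decreases from $1$ to $0$ on $(0,1)$.

\begin{theorem}[Chernoff's bounds, see~\cite{JLR}]\label{thm:chernoff}
Let $X$ be a sum of independent indicator variables with mean $\mu$. For $x>0$ and $0<\alpha<1$,
\[
\Pr(|X-\mu|\ge x)\le2e^{-x^2/(2\mu+x)},\quad
\Pr(X\ge x)\le(e\mu/x)^x,\quad
\Pr(X\le\alpha\mu)\le e^{-\mu\Phi(\alpha)}.
\]
\end{theorem}

The last bound is essentially sharp. If $X\sim\Bin(n-1,p)$, $\mu=\Theta(\log n)$ and $\alpha$ is fixed, then Stirling's formula gives
\begin{equation}\label{eq:sharp}
\Pr\bigl(X\le(\alpha+o(1))\mu\bigr)=e^{-(1+o(1))\mu\Phi(\alpha)}.
\end{equation}

\subsection{Degrees and missing arcs}

\begin{lemma}\label{lem:deg}
A.a.s.\ every $D_m$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $d<0.9\log n$, then $\lambda=0$. Otherwise all in- and out-degrees are at most $20d$.
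\item We have $\deltain\ge d-n^{2/3}$. If $d\ge10\log n$, then $\deltain\ge d/10$.
\item For each $1\le j\le n-2$, at most $0.8n$ vertices have in-degree $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The in-degrees in $\Dnp$ are independent. A.a.s.\ $\cD(n,0.95\log n/n)$ has more than $0.9n\log n$ arcs and at least two vertices of in-degree zero, which gives the first claim. The rest of (i) and (ii) fails with negligible probability by Theorem~\ref{thm:chernoff}; note that $\Phi(0.1)>0.66$. For (iii), let $b_j=\Pr(\Bin(n-1,p)=j)$. For $1\le j\le n-2$ we have $b_{j-1}b_{j+1}\ge b_j^2/4$. Thus $b_{j-1}+b_{j+1}\ge b_j$, so $b_j\le1/2$, and Theorem~\ref{thm:chernoff} applies again.
\end{proof}

\begin{lemma}\label{lem:missing}
A.a.s.\ the complement $M$ of every $D_m$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $nq\le n^{0.01}$, then $M$ contains no $K_{2,3}$.
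\item If $nq\le\sigma_0$, then $M$ has maximum degree at most $\log n$, and at most $\log n$ vertices lie on its cycles of length at most $5$.
\item Either $M$ is a forest, or at least $\sqrt n$ vertices have in-degree greater than $\sigma_0$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read backwards, the complements form a random digraph process. Parts (i) and (ii) follow from Markov's inequality in $\cD(n,2n^{-0.99})$ and $\cD(n,2\sigma_0/n)$, by monotonicity. In $\cD(n,1/(n\log n))$ the expected number of cycles is $o(1)$, and the number of vertices of in-degree greater than $\sigma_0$ is binomial with mean $n^{1-o(1)}$. So this digraph a.a.s.\ satisfies both alternatives in (iii). The first passes to its subdigraphs and the second to its superdigraphs.
\end{proof}

\subsection{Expansion properties}

A single vertex may have fewer than $\lambda$ neighbours, but two close vertices together have many more.

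\begin{lemma}\label{lem:pairs}
A.a.s.\ every $D_m$ satisfies $\lambda-\deltain\le0.9d$ and the following. If $1\le k\le\lambda$ and $\sigma=\min\{d,n-k\}\ge\sigma_0$, then any two close vertices $v,w$ satisfy
\[
|\Gin(v)\cup\Gin(w)|\ge k+20c\sigma\qquad\text{and}\qquad|\Gout(v)\cup\Gout(w)|\ge k+20c\sigma.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deg} we may assume that $d\ge0.9\log n$, and the bound on $\lambda-\deltain$ needs proof only for $d\le10\log n$. The two unions are treated in the same way; let $U$ denote either.

Cover the range $0.9\log n\le d\le1000\log n$ by finitely many intervals $[0.8b\log n,b\log n]$ with constants $b\ge9/8$, and fix one of them. A.a.s.\ all the corresponding $D_m$ lie between $D^-=\cD(n,p^-)$ and $D^+=\cD(n,p^+)$, for suitable $np^-\sim0.8b\log n$ and $np^+\sim b\log n$. Define $\alpha\in(0,1)$ by $b\Phi(\alpha)=0.7$, so that $\alpha>0.1$. By \eqref{eq:sharp}, a.a.s.\ $n^{0.3+o(1)}$ vertices have in-degree at most $\alpha b\log n-1$ in $D^+$. Since $\lambda\le d$, it follows from \eqref{eq:lambda} that $\lambda\le\alpha b\log n$. If $d\le10\log n$, then $b\le12.5$, so $\alpha<0.7$ and $\lambda\le0.875d$.

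The expected number of undirected paths of length at most $10$ in $D^+$ is $n^{1+o(1)}$. Given such a path with ends $v,w$, the number of vertices off the path that belong to $U$ in $D^-$ is binomial with mean $(1.6b+o(1))\log n$. It is at most $1.6\alpha b\log n$ with probability at most $n^{-1.12+o(1)}$. Hence a.a.s.\ every close pair has $|U|\ge\lambda+0.6\alpha b\log n\ge\lambda+0.06d$.

If $d\ge1000\log n$ and $p\le p_0$, then $|U|\ge1.5d\ge k+d/2$ for all pairs, except with negligible probability. If $p>p_0$ and $nq>n^{0.01}$, then likewise $n-|U|\le nq^2+npq/2$. By \eqref{eq:basic},
\[
|U|-k\ge(n-k)(1-q-p/2)=\frac{(n-k)d}{2n}\ge\frac\sigma4,
\]
because $\max\{d,n-k\}\ge n/2$. Finally, if $nq\le n^{0.01}$, then $|U|\ge n-4\ge k+\sigma/2$ by Lemma~\ref{lem:missing}(i).
\end{proof}

\begin{lemma}\label{lem:dense}
A.a.s.\ the following holds in every $D_m$ with $p>p_0$. If $X,Y\subseteq V$ are disjoint, one of size at least $t$ and the other of size at least $\max\{3,cnpq/4\}$, then there is an arc from $X$ to $Y$.
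\end{lemma}

\begin{proof}
For $nq\le n^{0.01}$ use Lemma~\ref{lem:missing}(i). Otherwise let $y=\lceil cnpq/4\rceil$. As $q\le1-p_0$ and $t$ is large, the failure probability in $\Dnp$ is at most
\[
2n^t\binom ny q^{ty}\le2n^t\Bigl(\frac{4eq^{t-1}}{cp_0}\Bigr)^y\le2n^t2^{-y},
\]
which is negligible.
\end{proof}

In the sparse range we prepare sets that behave like single vertices of a dense digraph. They do not depend on the roots.

\begin{lemma}\label{lem:sparse}
Let $Z=\{1,\dots,\lfloor\eps n\rfloor\}$ and $\eta=\eps/2000$. A.a.s.\ every $D_m$ with $d\ge0.9\log n$ and $p\le p_0$ has $\lceil4d\rceil$ pairwise disjoint \emph{blocks} $I_j\cup E_j\subseteq Z$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every neighbourhood has at most $cd/4$ vertices in $Z$, and any two neighbourhoods share at most $\gamma d$ vertices.
\item Each vertex of $I_j$ reaches each vertex of $E_j$ by a path inside the block of length at most $h_0=2\lceil3\log n/\log d\rceil$.
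\item Let $J$ be a set of blocks and $B$ a set of vertices, one of size at least $t$ and the other of size at least $cd/4$. If $B\subseteq\Gin(v)$ for some $v$, there is an arc from $\bigcup_{j\in J}E_j$ to $B$. If $B\subseteq\Gout(v)$ for some $v$, there is an arc from $B$ to $\bigcup_{j\in J}I_j$.
\item Let $Y_j$ be the set of vertices outside $Z$ with an in-neighbour in $E_j$. For all $v$ and $j$, all but at most $t$ vertices of $\Gin(v)$ have at least $\eta d$ in-neighbours in $Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\Dnp$ and ignore negligible events, such as a degree exceeding $20d$. Part (i) fails with probability at most $2n(4e\eps/c)^{cd/4}+4n^2(ep_0/\gamma)^{\gamma d}$, which is negligible.

Write $\Dnp=D'\cup D''$, where $D'$ and $D''$ are independent with arc probabilities $p/2$ and $p/(2-p)\ge p/2$. Let $\beta=\eps/10$. By Theorem~\ref{thm:chernoff} and a union bound over $4^n$ pairs, any disjoint sets $X,X'$ with $|X|\ge\beta n$ and $|X'|\ge2\beta n$ are joined in $D'$ by at least $|X|\beta d/2$ arcs in each direction. Also, every set of $x\le1/p$ vertices spans at most $x\sqrt d$ arcs, since this fails with probability at most
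\[
\sum_{\sqrt d\le x\le1/p}\Bigl(\frac{en}x\Bigl(\frac{e\,x\,p}{\sqrt d}\Bigr)^{\sqrt d}\Bigr)^x
\le\sum_{x\ge\sqrt d}\Bigl(ed\Bigl(\frac e{\sqrt d}\Bigr)^{\sqrt d}\Bigr)^x=e^{-\Omega(d\log d)}.
\]

We find the blocks in $D'$ one at a time, with $|I_j|=|E_j|=s=\lfloor\eps/(100p)\rfloor$. At least $\eps n/2$ vertices of $Z$ are always unused. From these, repeatedly delete a vertex whose current in-degree or out-degree is below $\beta d/2$. If $\lceil\beta n\rceil$ vertices were deleted for the same reason, then, at the first such moment, they and the remaining vertices would contradict the first property above. So we are left with a non-empty subdigraph with all in- and out-degrees at least $\beta d/2$. Fix a vertex of it. By the second property, its in-balls and out-balls in this subdigraph grow by a factor of at least $\beta\sqrt d/2\ge d^{1/3}$ at each step until their size exceeds $1/p$. Let $I_j$ and $E_j$ be the first $s$ vertices found by backward and forward breadth-first search from it. This gives (ii).

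Now fix $D'$, and note that $sp\ge\eps/200$. For the first claim of (iii), expose the arcs entering $v$. There are at most $2^{25d}$ choices of $J$ and $B$, and each fails with probability at most $(1-p/2)^{(s-1)tcd/4}$. The total is negligible since $t$ is large. The second claim is symmetric.

For (iv), expose the arcs entering $v$ and the arcs from $Z$ to $V\setminus Z$. By Theorem~\ref{thm:chernoff}, $|Y_j|\ge\eps n/500$. The arcs of $D''$ from $Y_j$ to $\Gin(v)$ are still unexposed. So the vertices of $\Gin(v)$ fail independently, each with probability at most $e^{-\eta d/10}$. The probability that $t$ of them fail is at most $(20de^{-\eta d/10})^t$, which is negligible even after summing over $v$ and $j$.
\end{proof}

\section{Building independent arborescences}\label{sec:build}

In this section $D$ is any digraph and $r_1,\dots,r_k$ is an admissible sequence.

\subsection{Cores and connectors}

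\begin{definition}[Core systems]
A \emph{choice of hubs} consists of distinct vertices $s_1,\dots,s_k$ such that, for each $r\in R$, one index $i$ with $r_i=r$ has $s_i=r$, and the other such indices have $s_i\in\Gout(r)$. For these other indices the arc $(r_i,s_i)$ is a \emph{stem}. We write $S=\{s_1,\dots,s_k\}$, and $X_v$ for the set of heads of the stems leaving $v$.

A \emph{core system} of radius $h$ consists of a choice of hubs, a set $Q\subseteq V\setminus S$, and disjoint sets $K_1,\dots,K_k$ such that $s_i\in K_i\subseteq Q\cup\{s_i\}$ and $s_i$ reaches every vertex of $K_i$ by a path of length at most $h$ inside $K_i$. We write $F=V\setminus(S\cup Q)$.
\end{definition}

Fix a core system. Give to the index $i$ its stem, if it has one, and all arcs with tail in $K_i$ that are not stems. No arc is given to two indices. Let $T_i^0$ be a breadth-first search tree from $r_i$ in the arcs given to $i$. It contains $K_i$, it has depth at most $h+2$, and only vertices of $K_i\cup\{r_i\}$ have children in it. Put
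\begin{align*}
A_v&=\{a\in[k]\colon v\notin T_a^0\},\qquad O_a=F\cap V(T_a^0),\\
B_v&=\{w\in\Gin(v)\colon w\text{ is not the parent of $v$ in any }T_i^0\}.
\end{align*}
Thus $A_v$ lists the trees that still have to reach $v$, and $B_v$ the in-neighbours available to them. Let $H_v$ be the bipartite graph on $A_v$ and $B_v$ in which $a$ and $w$ are adjacent if $w\in T_a^0$.

\begin{lemma}\label{lem:facts}
For every vertex $v$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|B_v|-|A_v|=\din(v)-k+\rho(v)\ge0$.
\item $\Gin(v)\cap F\subseteq B_v$ and $B_v\cap S\subseteq X_v$. In particular, $B_v$ contains no root.
\item No vertex of $B_v$ lies on the path to $v$ in a tree $T_i^0$, or in a set $K_a$ with $a\in A_v$.
\item An index $a\in A_v$ is adjacent to $w\in B_v$ if and only if $w$ has an in-neighbour in $K_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $v$ has $k-\rho(v)-|A_v|$ distinct parents in the trees $T_i^0$, which gives (i). Vertices of $F$ have no children. Every arc leaving a root belongs to a tree with that root. If $s_i\ne r_i$, then $s_i$ is the parent in $T_i^0$ of all its out-neighbours other than $r_i$. This gives (ii).

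If $w\in B_v\cap K_i$, then $(w,v)$ is not a stem, so it was given to $i$. Hence $v\in T_i^0$, and if $w$ were on the path to $v$ in this breadth-first search tree, it would be the parent of $v$. This gives (iii), and with it the forward implication in (iv). For the converse, an arc from $K_a$ to $w$ cannot be a stem, as (ii) would then give $v=r_a$.
\end{proof}

We complete the trees by choosing an injection $\pi_v\colon A_v\to B_v$ for each $v$, and making $\pi_v(a)$ the parent of $v$ in the $a$th tree. The \emph{connector} of $a$ at $v$ is the sequence $x_1=\pi_v(a)$, $x_2=\pi_{x_1}(a),\dots$, stopped at its first vertex in $T_a^0$. It has one vertex exactly when $a$ and $\pi_v(a)$ are adjacent in $H_v$.

\begin{lemma}\label{lem:conn}
Suppose that, for every $v$, the connectors at $v$ have at most three vertices each, lie in $B_v\cup F$ and are pairwise disjoint. Then $D$ has independent arborescences with roots $r_1,\dots,r_k$ and depth at most $h+5$.
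\end{lemma}

\begin{proof}
Following parents always leads into $T_a^0$, so we obtain arborescences of the stated depth. They are arc-disjoint since the parents of each vertex are distinct. The path to $v$ in the $i$th tree consists of $v$, vertices of $K_i\cup\{r_i\}$ and, if $i\in A_v$, a connector. Two of the sets $K_i\cup\{r_i\}$ can meet only in a common root. Vertices of $F$ lie in none of these sets, and by Lemma~\ref{lem:facts}(ii) and~(iii) vertices of $B_v$ do not lie on these parts of the paths to $v$.
\end{proof}

\subsection{Choosing the hubs}

\begin{lemma}\label{lem:hubs}
Suppose that $|R\cup\{z,z'\}\cup\Gout(z)\cup\Gout(z')|\ge k+2$ for all close vertices $z,z'$. Then there is a choice of hubs in which every hub has an out-neighbour outside $S$.
\end{lemma}

\begin{proof}
Consider families of disjoint sets $X_r\subseteq\Gout(r)\setminus R$, for $r\in R$, with $|X_r|\le\rho(r)-1$. Let $S=R\cup\bigcup_rX_r$, so $|S|\le k$. Call $z\in S$ \emph{dead} if $\Gout(z)\subseteq S$. Choose a family with $|S|$ maximum and, subject to this, with the fewest dead vertices.

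Suppose that $z$ is dead. If $z\in X_r$ for some $r$, put $x=z$. If $z\in R$, then by \eqref{eq:adm} it has an out-neighbour $x\notin R\cup X_z$, and $x\in X_r$ for some $r\ne z$. In both cases $r$ is close to $z$, so by hypothesis $r$ has an out-neighbour $u\notin S$. Replace $x$ by $u$ in $X_r$. Then $z$ is no longer a dead vertex. A new dead vertex $z'$ would be $u$ or an in-neighbour of $u$. It would be close to $z$, and the set in the hypothesis would lie in the old $S$ together with $u$, which is impossible. So the number of dead vertices has decreased, a contradiction.

Hence no vertex is dead, and maximality gives $|X_r|=\rho(r)-1$ for all $r\in R$.
\end{proof}

\subsection{Completing a core system}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:complete}
Let $\sigma\ge\sigma_0$, and suppose that a core system of radius $h$ satisfies the following.
\begin{enumerate}[label=(C\arabic*)]
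\item Every vertex has at most $20\sigma$ in-neighbours outside $S$, and at most $c\sigma$ in $Q$.
\item Any two close vertices $v,w$ satisfy $|\Gin(v)\cup\Gin(w)|\ge k+20c\sigma$.
\item For every $v$, the graph $H_v$ has an edge between any $A\subseteq A_v$ and $B\subseteq B_v$ of which one has size at least $t$ and the other at least $c\sigma/4$.
\item For every vertex $v$, index $a$, set $B\subseteq\Gin(v)$ with $|B|\ge c\sigma/2$ and set $W$ with $|W|\le3c\sigma$, at least $c\sigma/4$ vertices of $B$ have at least $\theta\sigma$ in-neighbours in $O_a\setminus W$.
\item Either all in- and out-degrees are at most $\sigma^{100}$, or $n-k\le2\sigma$ and $M$ contains no $K_{2,3}$.
\end{enumerate}
Then $D$ has independent arborescences with roots $r_1,\dots,r_k$ and depth at most $h+5$.
\end{lemma}

\begin{proof}
We construct injections as in Lemma~\ref{lem:conn}. Implicit constants in this proof depend only on $t$. Since $t\theta=c/4$, condition (C3) has the following consequence:
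\begin{equation}\label{eq:few}
\parbox{0.82\textwidth}{given at least $c\sigma/2$ elements on one side of $H_v$, fewer than $t$ elements on the other side have fewer than $\theta\sigma$ neighbours among them.}
\end{equation}
Call $v$ \emph{small} if $|B_v|<c\sigma$, and \emph{large} otherwise. If $v$ is small and $w$ is close to $v$, then (C1) and (C2) give
\begin{equation}\label{eq:near}
|\Gin(w)\cap F|\ge17c\sigma.
\end{equation}
In particular, no two small vertices are close.

\medskip\noindent\emph{Step 1: small vertices.}
For each small $v$ choose any injection $\pi_v$, and treat the indices $a\in A_v$ in turn. Let $w=\pi_v(a)$. Let $W$ consist of $v$, $B_v$ and the earlier connectors at $v$, so that $|W|\le3c\sigma$.

If $w\in T_a^0$, there is nothing to do. If not, and $w$ has an in-neighbour $u\in O_a\setminus W$, set $\pi_w(a)=u$. In the remaining case, by \eqref{eq:near} and (C4), there is an arc $(u,y)$ with $u\in O_a\setminus W$ and $y\in(\Gin(w)\cap F)\setminus W$. Here $y\notin O_a$ and $u\notin\Gin(w)$, since the previous case did not apply. Set $\pi_w(a)=y$ and $\pi_y(a)=u$.

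The connectors at $v$ are now as required. We call the pairs $(a,\pi_w(a))$ and $(a,\pi_y(a))$ just defined \emph{forced}. They occur only at large vertices within distance $2$ of a small one, and each vertex has at most one forced pair.

\medskip\noindent\emph{Step 2: demands and detours.}
Let $v$ be large. An element of $A_v$ is \emph{exceptional} if its degree in $H_v$ is below $\theta\sigma$. If $|A_v|\ge c\sigma/2$, we define the exceptional elements of $B_v$ in the same way; otherwise $B_v$ has none. By \eqref{eq:few}, each side has fewer than $t$ exceptional elements. Call $v$ \emph{tight} if $|B_v|-|A_v|<t$. The \emph{demands} at $v$ are the exceptional elements of $A_v$ and, if $v$ is tight, those of $B_v$.

A \emph{detour} for $v$ is a triple $(a,u,w)$ in which $w\in B_v$ is large, $a\in A_v\cap A_w$, and $u\in O_a\setminus\Gin(v)$ is an in-neighbour of $w$. We show that every demand lies in many detours.

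Let $a\in A_v$ be a demand. By Step 1, $B_v$ contains at most one small vertex and at most two vertices whose forced pair involves $a$. Remove these and the neighbours of $a$ from $B_v$. Apply (C4) to the remaining set, with $W=O_a\cap\Gin(v)$, which has size below $\theta\sigma$. We obtain
\begin{equation}\label{eq:deta}
\parbox{0.82\textwidth}{at least $c\sigma/4$ vertices $w$, with no forced pair involving $a$, each of which lies in at least $\theta\sigma$ detours $(a,u,w)$ for $v$.}
\end{equation}

Let $w\in B_v$ be a demand. Since $v$ is tight, $\din(v)<k-\rho(v)+t$, and (C2) gives
\[
|\Gin(w)\setminus\Gin(v)|>\rho(v)+20c\sigma-t.
\]
At most $c\sigma$ vertices of this set lie in $Q$. If a hub $s_i$ lies in it, then $r_i=v$, or $v\in K_i$, or $i$ is a neighbour of $w$ in $H_v$, or the parent of $v$ in $T_i^0$ lies in $Q$. These cases account for at most $\rho(v)+1+\theta\sigma+c\sigma$ hubs. So $B=(\Gin(w)\cap F)\setminus\Gin(v)$ has at least $17c\sigma$ vertices, and $w$ is large. Also $|A_v\cap A_w|\ge c\sigma-t-\theta\sigma\ge c\sigma/2$. Every edge of $H_w$ between $A_v\cap A_w$ and $B$ gives a detour, so by \eqref{eq:few}
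\begin{equation}\label{eq:detw}
\text{$w$ lies in at least $c\theta\sigma^2/4$ detours $(a,u,w)$ for $v$.}
\end{equation}

\medskip\noindent\emph{Step 3: reserving detours.}
Let $\ell=\lceil\sigma^{1/3}\rceil$ and $L=\lceil20\sigma\rceil$. If $w$ is not a root, then $|A_w|\le|B_w|\le L$ by Lemma~\ref{lem:facts} and (C1). Independently for each large $w\notin R$, enlarge $A_w$ and $B_w$ to size $L$ with dummy elements, and choose a uniformly random matching with $\ell$ edges in the complete bipartite graph between them. If a chosen edge $au$ belongs to $H_w$ and is disjoint from the forced pair at $w$, if any, we call it \emph{reserved} and set $\pi_w(a)=u$.

An element is \emph{taken} at $v$ if it lies in a forced or reserved pair at $v$. A detour $(a,u,w)$ for $v$ is \emph{ready} if $au$ is reserved at $w$ and neither $a$ nor $w$ is taken at $v$. A demand at $v$ is \emph{served} if it is taken at $v$, or if it lies in $5t$ ready detours that are otherwise pairwise disjoint.

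We claim that each demand at $v$ is served with probability $1-e^{-\Omega(\ell)}$. Condition on the matching at $v$, if there is one, and assume that the demand is not taken.

For a demand $w$, expose the matching at $w$ edge by edge. The elements taken at $v$, the forced pair at $w$ and the earlier edges exclude only $O(\ell\sigma)$ of the detours in \eqref{eq:detw}. So each of the $\ell$ edges gives a ready detour with conditional probability $\Omega(1)$, and these detours share only $w$.

For a demand $a$, discard the at most $\ell+1$ vertices in \eqref{eq:deta} that are taken at $v$, and expose the matchings at the other $\Omega(\sigma)$ vertices one by one. Until $5t$ detours have been found, each gives a ready detour with a new vertex $u$ with conditional probability at least $(\theta\sigma-5t-1)\ell/L^2=\Omega(\ell/\sigma)$. In both cases the claim follows by comparison with a binomial variable of mean $\Omega(\ell)$.

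So the event that some demand at $v$ is not served has probability at most $2te^{-\Omega(\ell)}$. It depends only on the matchings at $\{v\}\cup\Gin(v)$. Under the first alternative of (C5), it is mutually independent of all but $(\sigma^{100}+1)^2$ of the other events. By the Lov\'asz local lemma (see~\cite{AS}), some outcome serves all demands.

Under the second alternative a union bound suffices, because only $O(1)$ vertices have demands. Indeed, all but at most one of the hubs $s_a$ with $a\in A_v$ miss $v$. As $M$ has no $K_{2,3}$, each $w\in B_v$ has at most three non-neighbours in $A_v$, and so is not exceptional. Next, (C4) with $W=O_a$ shows that $|O_a|>3c\sigma$. So if $a\in A_v$ is exceptional, then $v$ is missed by at least $2c\sigma$ vertices of $F$. For different $v$ these subsets of $F$ share at most two vertices, and $|F|\le2\sigma$. Hence there are at most $2/c$ such $v$.

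Fix an outcome that serves all demands.

\medskip\noindent\emph{Step 4: large vertices.}
Let $v$ be large, and go through its demands. If a demand has not yet been used by $\pi_v$, choose a ready detour $(a,u,w)$ containing it and set $\pi_v(a)=w$; the connector is $(w,u)$. We require this detour to be disjoint from those chosen earlier for $v$, and $u$ to avoid the connector of the forced pair at $v$. Each earlier detour excludes at most two of the $5t$ candidates, and the forced pair at most one. There are fewer than $2t$ demands, so a choice is always possible.

Delete from $H_v$ all elements used so far. If $v$ is not tight, delete the exceptional elements of $B_v$ as well. We have deleted $O(\ell)$ elements, the remaining sides $A',B'$ satisfy $|A'|\le|B'|$, and no exceptional element remains.

We check Hall's condition for $A'$. Suppose that $J\subseteq A'$ has neighbourhood $N\subseteq B'$ with $|N|<|J|$. Then $|J|>|N|\ge\theta\sigma-O(\ell)\ge t$. By (C3), $|B'\setminus N|<c\sigma/4$, so $|J|\ge c\sigma/2$. By (C3) again, $|B'\setminus N|<t$. The set $B'\setminus N$ is non-empty, and each of its vertices has at most $|A'|-|J|<|B'|-|N|<t$ neighbours in $A'$. Such a vertex has degree $O(\ell)$ in $H_v$, and $|A_v|\ge c\sigma/2$, so it is exceptional. This is a contradiction.

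We complete $\pi_v$ with a matching that covers $A'$. Every connector at $v$ now has the form $(w)$ or $(w,u)$, with distinct vertices $w\in B_v$ and distinct vertices $u\in F\setminus\Gin(v)$. So Lemma~\ref{lem:conn} applies.
\end{proof}

\subsection{Almost complete digraphs}

When $n-k$ is bounded there is no room for random choices. We use the following lemma instead.

\begin{lemma}\label{lem:end}
Suppose that there is a choice of hubs such that, with $F=V\setminus S$,
\begin{enumerate}[label=(\alph*)]
\item every hub has an out-neighbour in $F$;
\item no cycle of $M$ of length at most $5$ meets $F$;
\item for all $r\in R$ and $x\in X_r$, at most one vertex misses both $r$ and $x$.
\end{enumerate}
Then $D$ has independent arborescences with roots $r_1,\dots,r_k$ and depth at most $5$.
\end{lemma}

\begin{proof}
Take $K_i=\{s_i\}$ and $Q=\emptyset$, and identify each index with its hub. By \eqref{eq:adm}, each vertex outside $R$ is missed by at most $|F|-1$ vertices. Every element of $A_v$ misses $v$, except for $r$ when $v\in X_r$. Also $B_v\subseteq F\cup X_v$, and $a\in A_v$ is non-adjacent to $w\in B_v$ exactly when $a$ misses $w$. By (b) and (c), at most one vertex misses both $v$ and a given $w\in B_v$. Using (b) once more, we obtain the following.
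\begin{equation}\label{eq:hole}
\parbox{0.82\textwidth}{If $J\subseteq A_v$, $|J|\ge2$ and all elements of $J$ miss $w\in B_v$, then $v\in X_r$ and $J=\{r,a\}$ for some $r,a$, and no other vertex of $B_v$ is missed by both $r$ and $a$.}
\end{equation}

Say that $v$ has \emph{type 0} if $H_v$ has a matching covering $A_v$. Say that it has \emph{type 2} if $v\in X_r$, $A_v=\{r,a\}$, $B_v=\{w,w'\}$, and both $r$ and $a$ miss $w$. Otherwise it has \emph{type 1}. At vertices of type 0 we let $\pi_v$ be such a matching.

Let $v$ have type 1. By Hall's theorem and \eqref{eq:hole}, some $a\in A_v$ is isolated in $H_v$. For every $w\in B_v$, the graph $H_v-a-w$ has a matching covering $A_v\setminus\{a\}$. Indeed, if $J$ violated Hall's condition there, then \eqref{eq:hole} applied to $J\cup\{a\}$ would give $|J|=1$ and $|B_v|=2$, and $v$ would have type 2. So it remains to choose $w=\pi_v(a)$; the rest of $\pi_v$ will be such a matching. Since no vertex of $F$ has type 2, these rules ensure that
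\begin{equation}\label{eq:short}
\parbox{0.82\textwidth}{if $w\in F$ and $x\in A_w$ is not isolated in $H_w$, then $\pi_w(x)$ is an out-neighbour of $x$ in $F$.}
\end{equation}

Suppose first that $B_v\cap F\ne\emptyset$. We claim that $a$ is not isolated in $H_w$ for some $w\in B_v\cap F$. Assume otherwise. By (a), $a$ has an out-neighbour $u\in F$. Then $u\ne v$ and $u$ misses $v$, and both $a$ and $u$ miss every vertex of $B_v\cap F$. By (b), $a$ does not miss $v$. Hence $v\in X_a$ and $B_v\subseteq F$, and by (b) again $B_v$ is a single vertex $w$. As $w$ is missed twice, $|F|\ge3$. Take $u'\in F\setminus\{u,w\}$; it misses $v$. Since $a$ is isolated in $H_w$, either $u'$ misses $w$ or $a$ misses $u'$. This gives the cycle $uvu'w$ or $awuvu'$ in $M$, contradicting (b).

Let $\pi_v(a)$ be a vertex $w$ as in the claim. By \eqref{eq:short} the connector is $(w,\pi_w(a))$, and its second vertex lies outside $B_v$ because $a$ is isolated in $H_v$.

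Next let $v$ have type 2. Again $|F|\ge3$, and any $u\in F\setminus\{w,w'\}$ misses $v$. Then $uvawr$ is an undirected path in $M$, so by (b) the arcs $(r,u)$, $(a,u)$ and $(u,w)$ belong to $D$. By \eqref{eq:short}, $\pi_w(r)$ and $\pi_w(a)$ are distinct vertices of $F$ and are out-neighbours of $r$ and $a$, respectively. If $\pi_w(x)=w'$ for some $x\in\{r,a\}$, take this $x$. Otherwise take any $x\in\{r,a\}$ that does not miss $w'$, which exists by \eqref{eq:hole}. Let $\pi_v$ send $x$ to $w'$ and the other index to $w$. The two connectors are disjoint.

There remain the vertices $v$ of type 1 with $B_v\cap F=\emptyset$. Then $B_v\subseteq X_v$, and we let $\pi_v(a)$ be any $w\in B_v$. As $w$ is not a root, it falls under one of the previous cases. So the connector of $a$ at $w$ consists of at most two vertices of $F$, and it avoids $B_v$. Lemma~\ref{lem:conn} completes the proof.
\end{proof}

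\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:roots}}\label{sec:main}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:roots}, and then prove the latter in three ranges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:basic}, $\lambda=n$ only in the complete digraph, where the $n$ out-stars will do. For $1\le k\le n-1$, let $m_k<n(n-1)$ be the first step at which $\lambda\ge k$. The left side of \eqref{eq:lambda} decreases by at most one at each step, so it equals $k$ at step $m_k$. Thus $\rho(v)=\max\{k-\din(v),0\}$ defines a sequence of $k$ roots in $D_{m_k}$. We show that a.a.s.\ all these sequences are admissible.

Condition on the sequence of heads of the arcs in the process. This determines all in-degrees, the steps $m_k$ and the roots. We may assume that the statements on in-degrees and $\lambda$ in Lemmas~\ref{lem:deg} and~\ref{lem:pairs} hold. The in-neighbourhoods in $D_{m_k}$ are now independent uniformly random sets of given sizes. So, for a root $r$, the variable $|\Gout(r)\setminus R|$ is a sum of independent indicators with mean
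\[
\mu=\frac1{n-1}\sum_{u\notin R}\din(u).
\]

If $p\le1/20$, then $\mu\ge d-k^2/(n-1)\ge0.94d$, while $\rho(r)\le\lambda-\deltain\le0.9d$. If $p>1/20$, then $\rho(r)\le n^{2/3}$ and $k\ge n/30$ by Lemma~\ref{lem:deg}(ii). In this case $|R|\le0.9n$. Otherwise more than $0.8n$ vertices would have $\rho=1$, and so in-degree $k-1$, against Lemma~\ref{lem:deg}(iii). Hence $\mu\ge k/10\ge n/300$.

In both cases \eqref{eq:adm} fails at $r$ with probability $e^{-\Omega(d)}$. As $d\ge\max\{k,0.9\log n\}$ at step $m_k$, the total failure probability is at most $\sum_k ke^{-\Omega(k+\log n)}=o(1)$.

If $\lambda(D_m)=k$, we now use the arborescences that Theorem~\ref{thm:roots} gives in $D_{m_k}\subseteq D_m$. By Lemma~\ref{lem:deg}(ii), at step $m$ we have $d\le10\max\{k,\log n\}$. So $m\le12m_k$, and the bound on the depth persists with a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
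Suppose that the arborescences exist. Arc-disjointness gives the first inequality in \eqref{eq:adm}. By \eqref{eq:basic} we have $k<n$, so there is a vertex outside $R$. The $\rho(r)$ paths from a root $r$ to this vertex have distinct second vertices, and by independence none of them is a root. This gives the second inequality.

For the converse, assume the conclusions of the lemmas of Section~\ref{sec:prop}, and let $r_1,\dots,r_k$ be admissible in $D_m$. Then $1\le k\le\lambda$, so $d\ge0.9\log n$. Let $\sigma=\min\{d,n-k\}$.

We begin with some preparation for $\sigma\ge\sigma_0$. Lemma~\ref{lem:pairs} gives (C2). Lemma~\ref{lem:deg}(i) and $|V\setminus S|=n-k$ give the first part of (C1). If $nq>n^{0.01}$, then $\sigma\ge\min\{d,n^{0.01}\}$ and the first alternative of (C5) holds. Otherwise the second holds, by Lemma~\ref{lem:missing}(i).

By Lemma~\ref{lem:pairs} we may choose hubs as in Lemma~\ref{lem:hubs}. Call a hub \emph{poor} if it has fewer than $8c\sigma$ out-neighbours outside $S$. By Lemma~\ref{lem:pairs}, every vertex close to a poor hub has at least $12c\sigma$ out-neighbours outside $S$. In particular, no two poor hubs are close. If $s_i$ is poor, let $z_i$ be an out-neighbour of $s_i$ outside $S$; otherwise let $z_i=s_i$. The vertices $z_i$ are distinct, and each has at least $8c\sigma$ out-neighbours outside $S$. Every neighbourhood contains at most one vertex of $Q_0=\{z_1,\dots,z_k\}\setminus S$.

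\medskip\noindent\emph{Case (i): $p\le p_0$.}
Here $\sigma=d$. Take the blocks of Lemma~\ref{lem:sparse} and discard the at most $2k$ blocks that meet $S\cup Q_0$. For $i=1,\dots,k$ in turn, we choose a new vertex $y_i\in\Gout(z_i)\setminus(S\cup Q_0\cup Z)$ and a new block $j(i)$ such that $y_i$ has an out-neighbour in $I_{j(i)}$.

Call a neighbourhood \emph{full} if it contains at least $cd/4$ of the vertices $y_1,\dots,y_{i-1}$. We require $y_i$ to avoid every full neighbourhood other than $\Gout(z_i)$. Then no neighbourhood ever contains more than $cd/4+2$ chosen vertices. Since $k\le d$ and two neighbourhoods share at most $\gamma d$ vertices, at most $8/c$ neighbourhoods are full. So the number of candidates for $y_i$ is at least
\[
8cd-1-cd/4-(cd/4+2)-8\gamma d/c\ge cd.
\]
At least $d\ge t$ blocks are available, so Lemma~\ref{lem:sparse}(iii) provides $y_i$ and $j(i)$.

Let $K_i$ consist of the vertices that $s_i$ reaches by paths of length at most $h_0+3$ inside $\{s_i,z_i,y_i\}\cup I_{j(i)}\cup E_{j(i)}$. It contains $E_{j(i)}$. With $Q=(Z\cup Q_0\cup\{y_1,\dots,y_k\})\setminus S$, we obtain a core system of radius $h_0+3$. Every vertex has at most $cd/2+3$ in-neighbours in $Q$, which completes (C1). Condition (C3) follows from Lemmas~\ref{lem:sparse}(iii) and~\ref{lem:facts}(iv).

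For (C4), let $W'=W\cup S\cup Q_0\cup\{y_1,\dots,y_k\}$. Then $|W'|\le4d$ and $Y_{j(a)}\setminus W'\subseteq O_a\setminus W$. By Lemma~\ref{lem:sparse}(i), at most $4\gamma d^2$ arcs go from $W'$ to $\Gin(v)$. So at most $8\gamma d/\eta$ vertices of $B$ have more than $\eta d/2$ in-neighbours in $W'$. By Lemma~\ref{lem:sparse}(iv), at least $cd/2-t-8\gamma d/\eta\ge cd/4$ vertices of $B$ have at least $\eta d/2\ge\theta d$ in-neighbours in $O_a\setminus W$. Lemma~\ref{lem:complete} now gives independent arborescences of depth at most $h_0+8=O(\log n/\log d)$.

\medskip\noindent\emph{Case (ii): $p>p_0$ and $n-k\ge\sigma_0$.}
Take $K_i=\{s_i,z_i\}$ and $Q=Q_0$, so that (C1) holds. By \eqref{eq:basic}, $\sigma\ge npq$. So (C3) follows from Lemma~\ref{lem:dense} applied to $\{s_a\colon a\in A\}$ and $B$. For (C4), note that $|O_a\setminus W|\ge4c\sigma$. If $t$ vertices each had fewer than $\theta\sigma$ in-neighbours in $O_a\setminus W$, then at least $c\sigma$ other vertices would send no arc to them, contradicting Lemma~\ref{lem:dense}. Lemma~\ref{lem:complete} gives independent arborescences of depth at most $6$.

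\medskip\noindent\emph{Case (iii): $f=n-k<\sigma_0$.}
By \eqref{eq:basic}, $0<nq\le f$. By \eqref{eq:adm}, each vertex $v$ is missed by at most $f-1+\rho(v)$ vertices. It suffices to find hubs as in Lemma~\ref{lem:end}.

Suppose that $M$ is a forest. Then (b) and (c) always hold. If $f=1$, no vertex outside $R$ is missed, so hubs can be chosen arbitrarily and (a) holds. If $f\ge2$, the number of vertices outside $R$ missed by two given vertices is at most $1$, and is $0$ when $f=2$. It is therefore at most $f-2$, and Lemma~\ref{lem:hubs} gives (a).

Suppose that $M$ is not a forest. By Lemma~\ref{lem:missing}(iii), at least $\sqrt n$ roots have $\rho\ge2$. So the set $U=V\setminus R$ has size $f+\sum_{r\in R}(\rho(r)-1)\ge\sqrt n$. By Lemma~\ref{lem:missing}(ii), at most $b=2\log^2n$ vertices lie within distance $2$ of any given vertex in $M$. Hence we can choose a set $F\subseteq U$ of $f$ vertices, at pairwise distance greater than $2$ in $M$, that satisfies (b).

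We partition $U\setminus F$ into sets $X_r$ of size $\rho(r)-1$, each at distance greater than $2$ from $r$ in $M$. This is possible by Hall's theorem. Indeed, given more than $b$ roots, every vertex of $U\setminus F$ is allowed for one of them. A non-empty set of at most $b$ roots needs at most $|U\setminus F|-(\sqrt n-b)$ vertices, and at least $|U\setminus F|-b$ are allowed for it. The resulting hubs satisfy (c). Each hub misses at most one vertex of $F$, and none if $f=1$, so (a) holds too. This completes the proof.
\end{proof}

\end{document}
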